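\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\H}{\mathscr{H}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Ab}{\mathfrak{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Quantum States for the Infinite-Dimensional Unitary Group]{Quantum States of Causal Fermion Systems for the Infinite-Dimensional Unitary Group}
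\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The localized quantum state of a causal fermion system is analyzed in the limit where the unitary group in its definition becomes infinite-dimensional. It is shown that, for rapid exhaustions, the limiting states depend neither on the exhaustion nor on the identification of the Hilbert spaces. Below a critical coupling, the renormalized states converge to an explicit positive state. Neither result assumes differentiability of the causal Lagrangian. A necessary and sufficient condition for a representation by a density operator on the free Fock space is also given.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A {\em causal fermion system} encodes a spacetime and the matter in it in a single measure on a set of finite-rank operators on a Hilbert space~$\H$ (see~\cite{cfs}). In order to make contact with quantum field theory, Finster and Kamran~\cite{FK}, building on~\cite{FKb}, assigned a quantum state to an interacting measure~$\tilde\rho$ and a vacuum measure~$\rho$. The two Hilbert spaces can be identified only up to a unitary operator~$U$, over which one therefore averages. Schematically,
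\begin{equation}\label{intro}
\omega(\cdots)=\frac1Z\int_{\mathscr G}(\cdots)\,e^{\beta\gamma(U)}\,d\mu_{\mathscr G}(U)\,,
\end{equation}
where~$\gamma$ is a nonlinear surface layer integral, and the insertions on the right are built from first variations of~$\gamma$.

The main theorem of that paper, \cite[Theorem~4.2]{FK}, states that~$\omega$ is positive. It assumes that~$\mathscr G$ is a compact group acting on a finite-dimensional subspace of~$\H$. Relaxing this assumption is posed as a problem in~\cite[Section~4.4]{FK}, and in~\cite[Section~5.3]{FK} it is proposed to localize the state to a bounded region and let~$\mathscr G$ exhaust~$\U(\H)$. Moreover, a density operator is obtained in~\cite[Theorem~4.4]{FK} only if the number of particles is bounded.

The closest subsequent work is by Finster, Kamran and Reintjes~\cite{FKR}. They take~$\H$ of finite dimension~$N$, multiply the exponent by~$N$, and derive Gaussian and saddle point asymptotics for integrands depending on the matrix entries in a fixed subspace. This yields positivity of a refined pre-state in a limiting case (the refined pre-state is not considered here). For the related entropy, Finster~\cite{entropy} treats infinite dimensions by taking an infimum over all exhaustions. The Fock space dynamics is studied by different methods in~\cite{DFKR}.

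In the present paper~$\H$ is infinite-dimensional, and the spin spaces in the region of localization may span all of~$\H$. We exhaust~$\U(\H)$ by groups~$\U(N)$ and multiply the exponent by a coupling~$g_N$ with~$g_N/N\to g\in[0,\infty)$. This covers the scalings of both~\cite{FK} and~\cite{FKR}. We prove the following.
\begin{itemize}
\item For every~$g$, the states are asymptotically independent of the identification of the Hilbert spaces and of the exhaustion, provided that the latter is rapid. Rapid exhaustions always exist (Theorem~\ref{thmuniv} and Lemma~\ref{lemrapid}).
\item The partition function is governed by a variational principle on the contractions of~$\H$, with a sharp threshold~$g_c>0$ (Theorem~\ref{thmZ}).
\item For~$g<g_c$, and thus in the scaling of~\cite{FK}, the states converge to the state without particles. After renormalizing the insertions, they converge to an explicit positive state, which is non-trivial unless~$\gamma\equiv0$ (Theorems~\ref{thmgauss} and~\ref{thmsub}).
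\item For~$g\geq g_c$, under a continuity condition, the limiting states are mixtures over the maximizers of the variational principle (Theorem~\ref{thmsuper}).
\item The bound on the number of particles in~\cite[Theorem~4.4]{FK} is replaced by a necessary and sufficient condition (Theorem~\ref{thmfock} and Corollary~\ref{corFK}).
\end{itemize}
The main difficulty is that the causal Lagrangian is in general only H\"older continuous (see~\cite{FL}), whereas the insertions involve its derivative. We show that for large~$N$ the insertions exist almost surely, and the first three results need no differentiability assumption.

Two adaptations of the framework should be pointed out. Since the insertions are not known to have moments of all orders, we use Weyl operators for the bosons; we return to the polynomial algebra whenever the moments exist. Furthermore, the fermionic insertions in~\cite{FK} involve the projection onto the image of a positive operator~$B$. We take the limit~$N\to\infty$ with a Lipschitz function of~$B$ instead, such as~$\min(B,1)$. Below the threshold, the projection is recovered in a second limit. This modification does not affect the bosonic part of the state.

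Several ideas are borrowed. The criterion in Section~\ref{secfock} combines the Glauber--Sudarshan representation with the classical criteria for coherent and quasi-free states~\cite{HR,PS} and the number operator method~\cite[Section~5.2.3]{BR}. The large deviation principle in Section~\ref{secZ} is the unitary analog of a theorem of Kabluchko and Prochno~\cite{KP}. The Gaussian approximation of Haar matrices is classical; it was brought into the present context in~\cite{FKR}. Finally, we use a theorem of Parusi\'nski and Rainer~\cite{PR} on the roots of polynomials.

Section~\ref{secprelim} fixes the setting, and Section~\ref{secfock} treats positivity and representations. The estimates for the group integrals are derived in Section~\ref{secexhaust}. They are applied in Sections~\ref{secuniv} and~\ref{seclimit} to prove independence of choices and to identify the limits. Section~\ref{secoutlook} lists what remains open.

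\section{Preliminaries}\label{secprelim}
\subsection{Causal Fermion Systems of Minkowski Type}
Let~$\H$ be a separable infinite-dimensional Hilbert space, $n\in\N$ the spin dimension and~$d:=2n$. A selfadjoint operator of rank~$d$ is called {\em regular} if it has~$n$ positive and~$n$ negative eigenvalues. We are given a locally finite measure~$\rho$ on such operators, with support~$M$, and a second measure~$\tilde\rho=F_*(f\rho)$. Here the Hilbert space of~$\tilde\rho$ has been identified with~$\H$ by a unitary map. We fix a compact set~$V\subset M$ and the past~$\Omega\subset M$ of a given time.

As in~\cite[Section~4.1]{FK}, the vacuum comes with a bosonic one-particle space~$\h$ of complexified jets (vector fields along~$M$) and a fermionic one-particle space~$\f$ of wave functions. Both are separable Hilbert spaces, which we keep fixed. Our standing assumptions are:
\begin{itemize}
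\item[(A1)] $M\simeq\R^4$, the function~$f$ is continuous and positive, and~$y\mapsto y$ and~$x\mapsto F(x)$ are smooth maps from~$\R^4$ to the regular operators.
\item[(A2)] $\h$ has an orthonormal basis of smooth jets~$z_j=v_{2j-1}+iv_{2j}$, where the~$v_j$ are real jets. We write~$\h_0$ for the linear span of the~$z_j$.
\item[(A3)] $\f$ consists of continuous wave functions and contains the physical wave functions. Moreover, $\sup_{y\in V}|\psi(y)|\leq C\|\psi\|_\f$ for all~$\psi\in\f$.
\end{itemize}
The bound in~(A3) expresses the ultraviolet regularization. Only for the existence of density operators we shall also need its bosonic counterpart
\begin{equation}\label{R}\tag{R}
\sup_{y\in V}\sum_j\|v_j(y)\|^2<\infty\,.
\end{equation}
The Euler-Lagrange equations will not be used.

The positive and negative spectral subspaces form smooth bundles over~$\R^4$, which are trivial. Hence there are smooth families of surjections~$\Psi(y),\tilde\Psi(x):\H\to\C^d$ with
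\[ y=-\Psi(y)^*s\,\Psi(y)\,,\qquad F(x)=-\tilde\Psi(x)^*s\,\tilde\Psi(x)\,,\qquad s:=1_n\oplus(-1_n)\,. \]
A star always denotes the Hilbert space adjoint. In these frames, wave functions take values in~$\C^d$, and the physical wave function of~$u\in\H$ is~$\psi^u(y)=\Psi(y)u$. Let~$\pi_y$ be the orthogonal projection onto~$y(\H)$, and set
\[ \delta_j\Psi:=-s\,(\Psi\Psi^*)^{-1}\Psi\,v_j\,\big(1-\tfrac12\pi_y\big)\,. \]
Since a tangent vector satisfies~$(1-\pi_y)v_j(1-\pi_y)=0$, we obtain
\[ v_j=-(\delta_j\Psi)^*s\Psi-\Psi^*s\,\delta_j\Psi\,,\qquad\|\delta_j\Psi(y)\|\leq C\|v_j(y)\|\quad\text{on }V\,. \]

We write~$|\cdot|$ for the Euclidean norm of vectors and matrices, and~$\|\cdot\|_p$ for the norm of~$L^p(V\times V,\rho\times\rho)$. Constants~$c,C>0$ are independent of~$N$, of~$x,y\in V$ and of the group element.

\subsection{The Localized Nonlinear Surface Layer Integral}
For a $d\times d$-matrix~$k$, let~$\lambda_1,\dots,\lambda_d$ be the eigenvalues of~$sksk^*$, and set
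\[ L(k):=\frac1{4n}\sum_{i,j}\big(|\lambda_i|-|\lambda_j|\big)^2\,,\qquad\tau(k):=\Big(\sum_j|\lambda_j|\Big)^2. \]
Both functions are positively homogeneous of degree four. Like the eigenvalues, they are H\"older continuous of exponent~$1/d$ on bounded sets~\cite[Section~VIII.1]{Bhatia}.

Let~$\B$ be the set of contractions on~$\H$ with the weak operator topology; it is compact and metrizable. For~$A\in\B$ we introduce the kernels
\[ k_A(x,y):=\tilde\Psi(x)A\Psi(y)^*\,,\qquad k^j_A(x,y):=\tilde\Psi(x)A\,\delta_j\Psi(y)^*\,. \]
By equicontinuity, they depend continuously on~$A\in\B$, uniformly on~$V\times V$. The non-zero eigenvalues of~$F(x)\,AyA^*$ are those of~$sk_Ask_A^*$. Hence~$L(k_A(x,y))$ is the causal Lagrangian of the pair~$(F(x),AyA^*)$, and the two functionals of~\cite[Section~5.3]{FK} become
\[ \gamma(A)=\iint_{V\times V}L(k_A)\,dm\,,\qquad\mathscr T(A)=\iint_{V\times V}\tau(k_A)\,dm'\,. \]
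Here, with~$\vartheta(x,y):=1_\Omega(x)-1_\Omega(y)$,
\[ dm=f(x)\,\vartheta\,d\rho(x)\,d\rho(y)\,,\qquad dm'=f(x)\,(1-|\vartheta|)\,d\rho(x)\,d\rho(y)\,. \]
We fix~$\alpha,\beta\in\R$ and set~$E:=\alpha\mathscr T+\beta\gamma$. This function is continuous on~$\B$, and
\begin{equation}\label{Ebound}
|E(A)|\leq C\|k_A\|_4^4\,,\qquad|E(A)-E(A')|\leq C\sup_{V\times V}|k_A-k_{A'}|^{1/d}\,.
\end{equation}

\subsection{The Insertions}
Where~$L$ is differentiable, we define the matrix~$q(k)$ by~$\delta L=2\re\tr(q(k)^*\,\delta k)$. Elsewhere we set~$q(k)=0$. Thus~$q$ is homogeneous of degree three. As usual for surface layer integrals, variations act on the integrand. If~$\|q(k_A)\|_1<\infty$, the {\em bosonic insertion} is the linear functional~$\zeta_A:\h_0\to\C$ with
\begin{equation}\label{zeta}
\zeta_A(z_j):=D_{2j-1}\gamma+iD_{2j}\gamma\,,\qquad D_j\gamma:=2\re\iint\tr\big(q(k_A)^*k_A^j\big)\,dm\,.
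\end{equation}
Using~(A3), we also define~$K(A):\H\to\f$ by
\begin{equation}\label{K}
\la\psi|K(A)u\ra_\f:=\iint\psi(y)^*\,q(k_A)^*\,\tilde\Psi(x)u\;dm\,.
\end{equation}
If~$\|q(k_A)\|_1=\infty$, both objects are set to zero. The operator~\eqref{K} is an integral of operators of rank at most~$d$, so that
\begin{equation}\label{insbound}
\|K(A)\|_\HS\leq C\|q(k_A)\|_1\,,\qquad\text{and if \eqref{R} holds,}\quad\|\zeta_A\|\leq C\|q(k_A)\|_1\,.
\end{equation}

For unitary~$U$, the variation~$\delta\Psi(y)=\psi(y)\la u|$ changes~$\gamma(U)$ by~$2\re\la\psi|K(U)Uu\ra_\f$. Therefore, if~$U$ commutes with the projection~$P$ onto the subspace of varied wave functions, the positive operator of~\cite[Section~4.3]{FK} is
\begin{equation}\label{B}
B=K(U)\,P\,K(U)^*\,.
\end{equation}

\subsection{The Field Algebra}
Let~$\A$ be the unital $*$-algebra generated by bosonic operators~$a^\dagger(z),a(\bar z)$ with~$z\in\h_0$ and fermionic operators~$c^\dagger(\phi),c(\bar\phi)$ with~$\phi\in\f$. They satisfy the canonical relations, the non-trivial ones being
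\[ [a(\bar z),a^\dagger(z')]=(z|z')_\h\,,\qquad\{c(\bar\phi),c^\dagger(\phi')\}=\la\phi|\phi'\ra_\f\,. \]
Let~$\Ab$ be the $C^*$-algebra generated by the fermionic operators and the Weyl operators~$W(z)=\exp(a^\dagger(z)-a(\bar z))$. Convergence of states means pointwise convergence on~$\Ab$.

Given an orthogonal projection~$\pi_-$ on~$\f$, we set~$\pi_+=1-\pi_-$. The {\em free Fock space}~$\Fock$ is built on the vacuum annihilated by all~$a(\bar z)$, $c(\overline{\pi_+\phi})$ and~$c^\dagger(\pi_-\phi)$. In~\cite{FK}, the projection~$\pi_-$ has finite rank. We also assume this, except in Theorem~\ref{thmfock}.

\section{Positivity and Representations on the Free Fock Space}\label{secfock}
Let~$\Y$ be the set of pairs~$(\zeta,Q)$, where~$\zeta:\h_0\to\C$ is linear and~$0\leq Q\leq1$ is an operator on~$\f$. With pointwise convergence of~$\zeta$ and weak convergence of~$Q$, this is a Polish space. We define~$\omega_{\zeta,Q}$ as the product of the bosonic and fermionic functionals
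\begin{align*}
a^\dagger(w'_1)\cdots a^\dagger(w'_p)\,a(\bar w_1)\cdots a(\bar w_{p'})&\mapsto\prod_i\zeta(w'_i)\prod_j\overline{\zeta(w_j)}\,,\\
c^\dagger(\phi'_1)\cdots c^\dagger(\phi'_{r'})\,c(\bar\phi_r)\cdots c(\bar\phi_1)&\mapsto\delta_{rr'}\det\big(\la\phi_i|Q\phi'_j\ra_\f\big)\,.
\end{align*}
On~$\Ab$, the first line is replaced by~$W(z)\mapsto\exp(2i\im\zeta(z)-\|z\|^2/2)$. For a probability measure~$\nu$ on~$\Y$ we set
\[ \omega_\nu:=\int_\Y\omega_{\zeta,Q}\,d\nu\,. \]
The state of~\cite[Definition~4.1]{FK} is of this form, with~$\zeta(z)=D_z\gamma$ and~$Q$ the projection onto the image of~$B$. (The fermionic annihilation operators there must be read in the order used above; otherwise the sign is wrong for~$r=2$.) For~$X\in\Ab$, the function~$\omega_{\zeta,Q}(X)$ is bounded and continuous on~$\Y$. Hence weak convergence of~$\nu$ implies convergence of~$\omega_\nu$.

\begin{Thm}\label{thmfock}
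Let~$\nu$ be any probability measure on~$\Y$, and~$\pi_-$ any orthogonal projection on~$\f$.
\begin{itemize}
\item[(i)] $\omega_\nu$ is a state on~$\Ab$. It is represented by a density operator~$\sigma$ on~$\Fock$ if and only if, $\nu$-almost surely,
\begin{equation}\label{crit}
\Nn:=\|\zeta\|^2+\tr(\pi_+Q\pi_+)+\tr\big(\pi_-(1-Q)\pi_-\big)<\infty\,.
\end{equation}
\item[(ii)] If every~$\zeta(z)$ has finite moments of all orders, then~$\omega_\nu$ is a state on~$\A$. If moreover~\eqref{crit} holds, then for all~$X\in\A$ the operator~$X\sigma^{1/2}$ is Hilbert-Schmidt, and~$\omega_\nu(X)=\tr(\sigma^{1/2}X\sigma^{1/2})$.
\item[(iii)] If every~$\zeta(z)$ is essentially bounded, then~\eqref{crit} is also necessary for a representation as in~{\rm(ii)}.
\end{itemize}
\end{Thm}
\begin{proof}
The bosonic factor of~$\omega_{\zeta,Q}$ is the Fock vacuum composed with the automorphism~$a^\dagger(z)\mapsto a^\dagger(z)+\zeta(z)$. The fermionic factor is the gauge-invariant quasi-free state of~$Q$, which is positive because~$0\leq Q\leq1$ (see~\cite{PS}). Products and averages of states are states. This proves positivity on both algebras.

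Choose an orthonormal basis~$(\phi_j)$ of eigenvectors of~$\pi_-$. We refer to~$z_j$ and~$\phi_j$ together as the $j^\text{th}$ mode. Then~$\Nn=\sum_jn_j$, where~$n_j<\infty$ is the expected number of particles and anti-particles in this mode. On the first~$l$ modes, $\omega_{\zeta,Q}$ is given by a coherent vector and a density matrix. Putting the other modes into the vacuum gives a density operator~$\sigma_l(\zeta,Q)$ on~$\Fock$, which is continuous in~$(\zeta,Q)$. Let~$\Pi_{i,l}$ be the projection onto the vectors whose modes~$i<j\leq l$ are in the vacuum, and let~$\Nn_{i,l}=\sum_{i<j\leq l}n_j$. Then
\begin{equation}\label{vacprob}
1-\Nn_{i,l}\leq\tr(\sigma_l\Pi_{i,l})\leq e^{-\Nn_{i,l}/3}\,.
\end{equation}
The lower bound holds because~$1-\Pi_{i,l}$ is dominated by the number operator of these modes. For the upper bound, note that~$\Pi_{i,l}$ is dominated by each of the three projections which test only the bosons, only the particles or only the anti-particles. Their expectations are~$\exp(-\sum_{i<j\leq l}|\zeta(z_j)|^2)$, $\det(1-Q_+)$ and~$\det Q_-$, where~$Q_\pm$ are the corresponding compressions of~$Q$. Now use~$\det(1-T)\leq e^{-\tr T}$ for~$0\leq T\leq1$.

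Assume~\eqref{crit}. By the Schwarz inequality and~\eqref{vacprob}, the trace norm of~$\sigma_l-\Pi_{i,l}\sigma_l\Pi_{i,l}$ is at most~$2\Nn_{i,l}^{1/2}$. Tracing out the modes~$j>i$ and replacing them by the vacuum is a contraction in the trace norm. It maps~$\sigma_l$ to~$\sigma_i$ and fixes~$\Pi_{i,l}\sigma_l\Pi_{i,l}$. Hence the trace norm of~$\sigma_l-\sigma_i$ is at most~$4\Nn_{i,l}^{1/2}$. Thus~$\sigma_l$ converges almost surely to a density operator~$\sigma(\zeta,Q)$ representing~$\omega_{\zeta,Q}$, and
\[ \sigma:=\int_\Y\sigma(\zeta,Q)\,d\nu \]
represents~$\omega_\nu$.

Conversely, let~$\sigma$ represent~$\omega_\nu$. The algebra of the first~$l$ modes acts irreducibly on their Fock space. Therefore, $\sigma$ and~$\int\sigma_l\,d\nu$ give the same expectation of~$\Pi_{i,l}$. Letting~$l\to\infty$ in~\eqref{vacprob}, we obtain~$\tr(\sigma\Pi_{i,\infty})\leq\nu(\Nn<\infty)$. Since~$\Pi_{i,\infty}\to1$ strongly, (i) follows.

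For~(ii), we identify~$X\in\A$ with its closure on~$\Fock$. The bosonic factor of~$\sigma(\zeta,Q)$ is a coherent vector, so that~$\tr(\sigma(\zeta,Q)X^*X)=\omega_{\zeta,Q}(X^*X)$. Monotone convergence gives~$\|X\sigma^{1/2}\|_\HS^2=\omega_\nu(X^*X)$, and the claim follows by polarization.

In case~(iii), the field~$\Phi=i(a^\dagger(z)-a(\bar z))$ satisfies~$\omega_\nu(\Phi^{2r})\leq(C_zr)^r$. Let~$Y$ be a fermionic monomial. In the expectation of~$W(z)Y$, taken with either~$\sigma$ or~$\omega_\nu$, the remainder of order~$r$ of the exponential series is at most~$\|Y\|\,(C_zr)^{r/2}/r!$, which tends to zero. Thus~$\sigma$ represents~$\omega_\nu$ on~$\Ab$, and~(i) applies.
\end{proof}

The theorem does not use (A1)--(A3), apart from the choice of~$\h_0$. It therefore applies to the original, non-localized state~\eqref{intro}. There, $Q$ and~$\pi_-$ have finite rank and the weight~$e^{\beta\gamma}$ is positive, which gives the following result.

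\begin{Cor}\label{corFK}
The state of~\cite[Definition~4.1]{FK}, considered on~$\Ab$, is given by a density operator on the free Fock space if and only if the functional~$z\mapsto D_z\gamma(U)$ is bounded for almost all~$U\in\mathscr G$. In this case, the density operator also represents the state on~$\A$, whenever the state is defined there.
\end{Cor}

For comparison, the hypothesis of~\cite[Theorem~4.4]{FK} implies that
\[ \omega\big(a^\dagger(z)^ra(\bar z)^r\big)=\int|\zeta(z)|^{2r}d\nu=0\qquad\text{for large~$r$}\,. \]
It thus holds only if the bosonic insertions vanish almost surely.

\section{Exhausting the Unitary Group}\label{secexhaust}
\subsection{The Approximating States}
An {\em exhaustion} is given by an orthonormal basis~$(e_j)$ of~$\H$. We let~$P_N$ be the projection onto~$\H_N:=\mathrm{span}(e_1,\dots,e_N)$. The group~$\U(\H_N)$ acts as the identity on~$\H_N^\perp$, and its normalized Haar measure is denoted by~$\mu_N$. We write~$O(N^{-\infty})$ for a quantity which decays faster than every power of~$N$.

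\begin{Def}
An exhaustion is {\bf rapid} if~$\sup_V\|\Xi\,(1-P_N)\|=O(N^{-\infty})$ for each of the functions~$\Xi=\Psi,\tilde\Psi,\delta_1\Psi,\delta_2\Psi,\dots$.
\end{Def}

\begin{Lemma}\label{lemrapid}
Rapid exhaustions exist.
\end{Lemma}
\begin{proof}
The columns of the operators~$\Xi^*$ form a sequence of smooth $\H$-valued functions~$u_i$ on~$\R^4$. Multiply them by a smooth cutoff equal to one on~$V$, and expand them in Fourier series on a large torus. In step~$R$, collect the $R^\text{th}$ vector of some fixed basis of~$\H$ and the Fourier coefficients~$\hat u_i(\xi)$ with~$i,|\xi|\leq R$. Apply the Gram-Schmidt process in this order. The vectors of the first~$R$ steps span a space of dimension at most~$CR^5$, whose distance from~$u_i(y)$ is~$O(R^{-\infty})$, uniformly on~$V$.
\end{proof}

From now on, exhaustions are assumed to be rapid. We fix numbers~$g_N\geq0$ with~$g_N/N\to g<\infty$. Unless stated otherwise, $\chi:[0,\infty)\to[0,1]$ is a Lipschitz function which vanishes only at zero.

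\begin{Def}\label{defstate}
With~$B_{N,U}:=K(U)P_NK(U)^*$, we set
\[ Z_N:=\int e^{g_NE}d\mu_N\,,\qquad d\nu_N:=\frac{e^{g_NE}}{Z_N}\,d\mu_N\,,\qquad\omega_N:=\int\omega_{\zeta_U,\,\chi(B_{N,U})}\,d\nu_N(U)\,. \]
\end{Def}
Taking~$g_N=1$ and replacing~$\chi$ by~$1_{(0,\infty)}$ gives the localized state of~\cite[Section~5.3]{FK}. The choice~$\chi(b)=\min(b,1)$ gives the insertion~$B$ itself whenever~$B\leq1$, as proposed in~\cite[Section~4.6]{FK}. For positive Hilbert-Schmidt operators we shall use the inequality
\begin{equation}\label{lip}
\|\chi(B)-\chi(B')\|_\HS\leq\mathrm{Lip}(\chi)\,\|B-B'\|_\HS\,,
\end{equation}
which follows by taking matrix elements between eigenvectors of~$B$ and~$B'$.

\subsection{Regularity of the Lagrangian}
The function
\[ \Delta(k):=\prod_j\lambda_j\prod_{i<j}(\lambda_i-\lambda_j)^2 \]
is a polynomial in the real and imaginary parts of the entries of~$k$. Diagonal matrices show that it is not identically zero.

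\begin{Lemma}\label{lemq}
There is~$p>1$ such that, on every bounded set of matrices,
\begin{itemize}
\item[(a)] $q\in L^p$ with respect to the Lebesgue measure;
\item[(b)] $q$ is smooth where~$\Delta\neq0$, with~$|Dq|\leq C|\Delta|^{-C}$;
\item[(c)] $\int_{\{|\Delta|\leq\eta\}}|q|\,dk\leq C\eta^c$ for~$0<\eta\leq1$.
\end{itemize}
If~$n=1$, then~$|q(k)|\leq C|k|^3$, and~$q$ is continuous where~$\lambda_1\neq\lambda_2$.
\end{Lemma}
\begin{proof}
On a bounded set, all the factors~$|\lambda_j|$ and~$|\lambda_i-\lambda_j|$ are at least~$c|\Delta|$. Implicit differentiation of the characteristic equation thus bounds the first two derivatives of~$|\lambda_j|$ by a power of~$|\Delta|^{-1}$. This gives~(b).

For~(a) we use~\cite[Theorem~1]{PR}: Every continuous root of a monic polynomial of degree~$d$ with smooth coefficients on a compact interval is absolutely continuous. For~$p<d/(d-1)$, the $L^p$-norm of its derivative is bounded in terms of~$d$, $p$, the interval and the $C^d$-norms of the coefficients. Along each line parallel to a real coordinate axis, the~$\lambda_j$ can be chosen continuously, and~$L$ is a locally Lipschitz function of them. Hence the derivative of~$L$ along such lines is bounded in~$L^p$, uniformly on bounded sets. Fubini's theorem gives~(a).

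After a linear change of coordinates, $\Delta$ is a constant multiple of a monic polynomial in the first real variable. Factorizing it, one sees that a bounded part of~$\{|\Delta|\leq\eta\}$ has measure at most~$C\eta^c$. Now~(c) follows from~(a) and H\"older's inequality.

For~$n=1$, the matrix~$sksk^*$ has real trace~$t$ and determinant~$|\det k|^2$. Therefore~$L=\frac12\max(0,\,t^2-4|\det k|^2)$, which implies the last claim.
\end{proof}

\subsection{The Distribution of the Kernel}
We recall two standard facts on the Haar measure (see~\cite{Neretin,FKR}). For~$N\geq2r$, the upper left $r\times r$-block~$a$ of~$U$ has the density
\begin{equation}\label{block}
c_{N,r}\,\det(1-a^*a)^{N-2r}\qquad\text{on }\{\|a\|<1\}\,.
\end{equation}
Restricting the normalization integral to~$|a|\leq(2N)^{-1/2}$ shows that~$c_r\leq c_{N,r}\leq C_rN^{r^2}$. Moreover, for~$u,v\in\H$ and~$r\in\N$,
\begin{equation}\label{mom}
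\int\big|\sqrt N\,\la u|UP_Nv\ra\big|^{2r}d\mu_N\leq r!\,\|u\|^{2r}\|v\|^{2r}\,.
\end{equation}

\begin{Lemma}\label{lemdens}
For large~$N$ and all~$x,y\in V$:
\begin{itemize}
\item[(a)] Under~$\mu_N$, the matrix~$\sqrt N\,k_U(x,y)$ has a density bounded by~$Ce^{-c|k|^2}$.
\item[(b)] Under~$\nu_N$, the matrix~$k_U(x,y)$ has a density bounded by~$N^C$.
\end{itemize}
In particular, almost surely~$L$ is smooth near~$k_U(x,y)$ for almost all~$(x,y)$, and
\begin{equation}\label{qpoly}
\int\|q(k_U)\|_1\,d\nu_N\leq N^C\,.
\end{equation}
\end{Lemma}
\begin{proof}
Take polar decompositions~$P_N\tilde\Psi(x)^*=\tilde\iota\tilde\Lambda$ and~$P_N\Psi(y)^*=\iota\Lambda$, where~$\iota,\tilde\iota:\C^d\to\H_N$ are isometries. For large~$N$, the positive matrices~$\Lambda,\tilde\Lambda$ and their inverses are bounded uniformly on~$V$. Then
\[ k_U(x,y)=\tilde\Lambda a\Lambda+\tilde\Psi(x)(1-P_N)\Psi(y)^*\,,\qquad a:=\tilde\iota^*U\iota\,, \]
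and the last summand is~$O(N^{-\infty})$. After multiplying~$U$ from both sides by fixed unitaries, $a$ is its upper left block. Hence~(a) follows from~\eqref{block} and~$\det(1-a^*a)\leq e^{-|a|^2}$.

For~(b), let~$\|a\|<1$. The unitary matrices with upper left block~$a$ are precisely the matrices
\[ (1\oplus W_1)\,J(a)\,(1\oplus W_2)\,,\qquad J(a):=\begin{pmatrix}a&\sqrt{1-aa^*}\\ \sqrt{1-a^*a}&-a^*\end{pmatrix}\oplus1\,, \]
with~$W_1,W_2\in\U(N-d)$. By invariance, conditioning~$\mu_N$ on~$a$ amounts to choosing~$W_1$ and~$W_2$ independently with the Haar measure. Thus, under~$\nu_N$, the density of~$a$ is
\[ \varrho(a)=\mathrm{const}\cdot\det(1-a^*a)^{N-2d}\,h(a)\,, \]
where~$h(a)$ is the average of~$e^{g_NE}$ over~$W_1$ and~$W_2$.

Set~$\eta=N^{-2d}$ and consider~$a'=(1-\eta)a+\eta b$ with~$\|b\|<1$. The operator square root is H\"older continuous of exponent~$1/2$, so that~$\|J(a)-J(a')\|\leq C\sqrt\eta$. By~\eqref{Ebound}, the exponent~$g_NE$ changes by at most~$CN\eta^{1/(2d)}=C$. Hence~$h(a')\geq c\,h(a)$. Next, by convexity, $a'^*a'\leq(1-\eta)a^*a+\eta$, and therefore
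\[ \det(1-a'^*a')\geq(1-\eta)^d\det(1-a^*a)\,. \]
We conclude that~$\varrho(a')\geq c\,\varrho(a)$ on a set of matrices~$a'$ of measure~$c\,\eta^{2d^2}$. Since~$\varrho$ has integral one, $\varrho(a)\leq CN^{4d^3}$. This proves~(b). The remaining claims follow from Lemma~\ref{lemq} and Fubini's theorem.
\end{proof}

\subsection{The Partition Function}\label{secZ}
For~$A\in\B$ we set~$I(A):=-\log\det(1-A^*A)$ if~$A$ is Hilbert-Schmidt and~$\|A\|<1$, and~$I(A):=\infty$ otherwise. The {\em critical coupling} is
\[ g_c:=\inf\Big\{\frac{I(A)}{E(A)}\;\Big|\;A\in\B,\ E(A)>0\Big\}\,. \]

\begin{Thm}\label{thmZ}
For every exhaustion, rapid or not,
\begin{equation}\label{var}
\lim_{N\to\infty}\frac1N\log Z_N=\max_{A\in\B}\big(gE(A)-I(A)\big)\,.
\end{equation}
The set~$\M_g$ of maximizers is compact, and the $\nu_N$-measure of each of its neighborhoods tends to one. Moreover, $g_c>0$, and~$g_c<\infty$ if and only if~$E$ takes a positive value. For~$g<g_c$ we have~$\M_g=\{0\}$, whereas for~$g>g_c$ the maximum is strictly positive.
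\end{Thm}
\begin{proof}
The density~\eqref{block} equals~$c_{N,r}\,e^{-(N-2r)I(a)}$, where~$c_{N,r}=e^{o(N)}$ and~$I$ is continuous on~$\{\|a\|<1\}$. Hence~$P_rUP_r$ satisfies a large deviation principle with speed~$N$ and rate function~$I$. As in~\cite{KP}, we pass to the projective limit of the finite-dimensional balls, which is~$\B$. By the Dawson-G\"artner theorem~\cite[Theorem~4.6.1]{DZ}, the~$\mu_N$ satisfy a large deviation principle on~$\B$ with the lower semi-continuous rate function~$\sup_rI(P_rAP_r)$. This supremum equals~$I(A)$, because the max-min singular values of~$P_rAP_r$ increase to those of~$A$.

Since~$E$ is bounded and continuous, Varadhan's lemma~\cite[Section~4.3]{DZ} gives~\eqref{var}. It also gives, for closed~$\mathscr C\subset\B$,
\begin{equation}\label{upper}
\limsup_{N\to\infty}\frac1N\log\int_{\mathscr C}e^{g_NE}d\mu_N\leq\sup_{\mathscr C}\,(gE-I)\,.
\end{equation}
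The function~$gE-I$ is upper semi-continuous on a compact space. Hence~$\M_g$ is non-empty and compact, and the right side of~\eqref{upper} is smaller than the maximum if~$\mathscr C\cap\M_g=\varnothing$. This proves concentration.

By~\eqref{Ebound} we have~$|E(A)|\leq C\|A\|^4\leq C\,I(A)$, so that~$g_c>0$. The set where~$I$ is finite is dense in~$\B$, which gives the criterion for~$g_c<\infty$. The last two claims follow from the definition of~$g_c$ and the fact that~$I(A)>0$ for~$A\neq0$.
\end{proof}

\section{Independence of the Identification and of the Exhaustion}\label{secuniv}
Changing the identification of the Hilbert spaces replaces~$\tilde\Psi$ by~$\tilde\Psi\mathscr V$ with~$\mathscr V\in\U(\H)$. We now show that the states do not feel this change in the limit, whatever the coupling.

\begin{Thm}\label{thmuniv}
Let~$\omega_N$ and~$\omega'_N$ be the states obtained from two identifications, each with a rapid exhaustion. Then
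\[ \lim_{N\to\infty}\big(\omega_N(X)-\omega_N'(X)\big)=0\qquad\text{for all~$X\in\Ab$}\,. \]
In particular, both sequences have the same accumulation points. Any fixed free ultrafilter on~$\N$ selects a state which is independent of both choices.
\end{Thm}
\begin{proof}
We first couple the two group integrals, using the direct rotation between two subspaces. Let~$P$ and~$P'$ be orthogonal projections of the same finite rank. Write~$P'P=ST$ on~$P\H$, where~$T=(PP'P)^{1/2}$ and~$S:P\H\to P'\H$ is unitary. For~$u\in\H$ set~$\delta=\|(1-P)u\|+\|(1-P')u\|$. Since~$0\leq T\leq1$,
\[ \|(1-T)Pu\|\leq\|(1-T^2)Pu\|=\|P(1-P')Pu\|\leq\delta\,. \]
Together with~$\|P'Pu-u\|\leq\delta$, this gives
\begin{equation}\label{rot}
\|SPu-u\|\leq2\delta\,.
\end{equation}

In this way we obtain unitary maps~$S:\H_N\to\H_N'$ and~$\tilde S:\H_N\to\mathscr V\H'_N$. For~$U\in\U(\H_N)$, let
\[ U':=\mathscr V^{-1}\tilde SUS^{-1}\in\U(\H'_N)\,. \]
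The map~$U\mapsto U'$ preserves the Haar measures. Let~$\tilde u$ be a column of~$\tilde\Psi(x)^*$, and~$u$ a column of~$\Psi(y)^*$ or~$\delta_j\Psi(y)^*$. By rapidity and~\eqref{rot}, up to errors~$O(N^{-\infty})$,
\[ \la\tilde u|\mathscr VU'u\ra\approx\la\tilde SP_N\tilde u\,|\,\mathscr VU'SP_Nu\ra=\la P_N\tilde u|UP_Nu\ra\approx\la\tilde u|Uu\ra\,. \]
Thus the kernels~$k$ and~$k'$ of the two constructions satisfy
\[ |k-k'|\leq\varepsilon_N=O(N^{-\infty})\,, \]
uniformly in~$U$, $x$ and~$y$. The same is true of each kernel~$k^j$. By~\eqref{Ebound}, the two exponents differ by at most~$CN\varepsilon_N^{1/d}$. Identifying the groups via~$U\mapsto U'$, we conclude that~$d\nu'_N/d\nu_N\to1$ uniformly.

Next, we show that
\begin{equation}\label{qdiff}
\int\|q(k)-q(k')\|_1\,d\nu_N=O(N^{-\infty})\,.
\end{equation}
Fix~$(x,y)$ and set~$\eta=\varepsilon_N^\theta$ with a small constant~$\theta>0$. If~$|\Delta(k)|\geq\eta$, then for large~$N$ we have~$|\Delta|\geq\eta/2$ on the segment from~$k$ to~$k'$. Lemma~\ref{lemq}(b) then gives
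\[ |q(k)-q(k')|\leq C\varepsilon_N\eta^{-C}\leq C\varepsilon_N^{1/2}\,. \]
On the complementary event, both~$|\Delta(k)|$ and~$|\Delta(k')|$ are at most~$2\eta$. We apply Lemma~\ref{lemdens}(b) to~$k$ and~$\nu_N$, and to~$k'$ and~$\nu'_N$. By Lemma~\ref{lemq}(c), this event contributes at most~$N^C\eta^c$. Integrating over~$(x,y)$ proves~\eqref{qdiff}.

By~\eqref{zeta}, \eqref{qpoly} and~\eqref{qdiff}, the two values of~$\zeta(z_j)$ differ by a quantity which tends to zero in $\nu_N$-probability. For the fermions, set~$\Gamma=\|q(k)\|_1+\|q(k')\|_1$. In~\eqref{B}, omitting the projection causes an error~$O(N^{-\infty})\,\Gamma^2$, and after this omission~$\mathscr V$ cancels. Therefore,
\[ \|B_{N,U}-B'_{N,U'}\|_\HS\leq C\,\Gamma\,\|q(k)-q(k')\|_1+O(N^{-\infty})\,\Gamma^2\,. \]
By~\eqref{qpoly}, \eqref{qdiff} and Markov's inequality, the right side tends to zero in probability. By~\eqref{lip}, so does~$\|\chi(B_{N,U})-\chi(B'_{N,U'})\|$.

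Finally, let~$X$ be the product of~$W(z)$ and a fermionic monomial. Then~$\omega_{\zeta,Q}(X)$ is a bounded Lipschitz function of~$\zeta(z)$ and~$Q$, so that~$\omega_N(X)-\omega'_N(X)\to0$. Such elements span a dense subspace of~$\Ab$.
\end{proof}

\section{The Limiting States}\label{seclimit}
\subsection{The Gaussian State}
Let~$G=(G_{ij})_{i,j\in\N}$ be a matrix of independent standard complex Gaussian variables. It is not a bounded operator. However, for~$u,v\in\H$ the series
\[ \la u|Gv\ra:=\sum_{i,j}\la u|e_i\ra\,G_{ij}\,\la e_j|v\ra \]
converges in every~$L^r$ with~$r<\infty$ to a Gaussian variable of variance~$\|u\|^2\|v\|^2$. The resulting process is invariant in law under~$G\mapsto W_1GW_2$ for all~$W_1,W_2\in\U(\H)$. In this sense, its law replaces the Haar measure.

The kernels~$k_G$ and~$k_G^j$ are thus defined as elements of~$L^r(\mathbb P\times\rho\times\rho)$. By regularity, $k_G(x,y)$ is a uniformly non-degenerate Gaussian matrix. Lemma~\ref{lemq}(a) and homogeneity imply that~$\int|q|^pe^{-c|k|^2}dk<\infty$, and hence
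\begin{equation}\label{qG}
q(k_G)\in L^p(\mathbb P\times\rho\times\rho)\,.
\end{equation}
By H\"older's inequality, \eqref{zeta} and~\eqref{K} define~$\zeta_G$ and~$K(G)$ almost surely. We set~$B_G:=K(G)K(G)^*$.

\begin{Def}
For a Borel function~$\chi:[0,\infty)\to[0,1]$, the {\bf Gaussian state} is
\[ \omega^\chi_\infty:=\Ex\;\omega_{\zeta_G,\,\chi(B_G)}\,. \]
\end{Def}

\begin{Thm}\label{thmgauss}
The functional~$\omega^\chi_\infty$ is a state on~$\Ab$ and, if~$n=1$, also on~$\A$. It depends neither on the basis of~$\H$ nor on the identification of the Hilbert spaces. If~$\chi$ is Lipschitz and vanishes only at zero, then:
\begin{itemize}
\item[(i)] Under assumption~\eqref{R}, it is given by a density operator on~$\Fock$.
\item[(ii)] Unless~$\gamma$ vanishes identically on~$\B$, we have~$\omega^\chi_\infty(c^\dagger(\phi)c(\bar\phi))>0$ for some~$\phi$.
\end{itemize}
\end{Thm}
\begin{proof}
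Positivity follows from Theorem~\ref{thmfock}. For~$n=1$, the bound~$|q(k)|\leq C|k|^3$ shows that all moments are finite. The independence follows from the invariance of~$G$, because~$\mathscr V$ cancels in~$K(G)K(G)^*$.

For~(i), we have~$\tr\chi(B_G)\leq C\|K(G)\|^2_\HS<\infty$ almost surely. Moreover,
\[ \|\zeta_G\|\leq C\iint|q(k_G)|\,Y\,d\rho\,d\rho\,,\qquad Y^2:=\sum_j|k^j_G|^2\,. \]
For~$r\geq2$, Minkowski's inequality gives~$(\Ex Y^r)^{2/r}\leq C_r\sum_j\|v_j(y)\|^2$, which is bounded by~\eqref{R}. Together with~\eqref{qG}, we obtain~$\Ex\|\zeta_G\|<\infty$. Thus~\eqref{crit} holds.

For~(ii), we use Euler's relation~$2L(k)=\re\tr(q(k)^*k)$, valid where~$L$ is differentiable, and the identity
\begin{equation}\label{euler}
\iint\tr\big(q(k_A)^*\,k_{P_RAP_R}\big)\,dm=\sum_{i,j\leq R}A_{ij}\,\la\psi^{e_j}|K(A)e_i\ra_\f\,,
\end{equation}
which follows from~\eqref{K}. If all the expectations in~(ii) vanish, then~$K(G)=0$ almost surely. Taking~$A=G$ and~$R\to\infty$ in~\eqref{euler} gives~$\gamma(G)=0$ almost surely.

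Now let~$A$ be a finite matrix. The kernel~$k_G$ is the sum of~$k_{P_RGP_R}$ and an independent remainder, which is small in~$L^4$ for large~$R$. Hence~$\|k_G-k_A\|_4$ is arbitrarily small with positive probability. Since~$k\mapsto\iint L(k)\,dm$ is continuous on~$L^4$, it follows that~$\gamma(A)=0$. By density, $\gamma\equiv0$ on~$\B$.
\end{proof}

For~$\chi=1_{(0,\infty)}$, the Gaussian state has precisely the insertions of~\cite{FK}. By dominated convergence, it is the limit as~$\delta\searrow0$ of the Gaussian states for~$\chi(b)=\min(b/\delta,1)$.

\subsection{Convergence Below the Critical Coupling}
The {\em renormalized states} are defined by
\[ \omega_N^{\mathrm{ren}}:=\int\omega_{N^2\zeta_U,\;\chi(N^3B_{N,U})}\,d\nu_N(U)\,. \]

\begin{Thm}\label{thmsub}
Let~$g<g_c$; this includes every bounded sequence~$g_N$. Then, for every identification and every rapid exhaustion,
\[ \omega_N^{\mathrm{ren}}\to\omega^\chi_\infty\qquad\text{and}\qquad\omega_N\to\omega_{0,0}\,. \]
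\end{Thm}
\begin{proof}
We first show that
\begin{equation}\label{tv}
\int|e^{g_NE}-1|\,d\mu_N\to0\,.
\end{equation}
Set~$X_N=N\|k_U\|_4^2$. By~\eqref{mom}, rapidity and Jensen's inequality, $\int X_N^r\,d\mu_N\leq C^rr!$ for~$r\geq2$. Hence~$\int e^{bX_N}d\mu_N\leq C$ for some~$b>0$. By~\eqref{Ebound}, $|g_NE|\leq CX_N^2/N$, which tends to zero in probability.

On the set~$\{\|k_U\|_4<\delta\}$ we have~$|g_NE|\leq C\delta^2X_N\leq bX_N/2$ if~$\delta$ is small. There, $e^{g_NE}$ is bounded in~$L^2(\mu_N)$, so that this set contributes~$o(1)$ to~\eqref{tv}. The complement~$\{\|k_A\|_4\geq\delta\}$ is closed in~$\B$ and does not contain zero. Since~$\M_g=\{0\}$, the bound~\eqref{upper}, applied with~$g_N$ and with zero coupling, shows that its contribution is exponentially small. This proves~\eqref{tv}. We may therefore replace~$\nu_N$ by~$\mu_N$.

Let~$U_N$ be obtained by applying the Gram-Schmidt process to the columns of~$(G_{ij})_{i,j\leq N}$. Its law is~$\mu_N$. By the law of large numbers, the Gram matrix of any fixed number of columns, divided by~$N$, tends to the identity. Hence~$\sqrt N\,(U_N)_{ij}\to G_{ij}$ almost surely. Using~\eqref{mom} and approximating by finite linear combinations, we obtain
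\[ \sqrt N\,\la u|U_NP_Nv\ra\to\la u|Gv\ra\qquad\text{in~$L^r(\mathbb P)$} \]
for all~$u,v\in\H$ and~$r<\infty$. By rapidity and dominated convergence,
\[ \sqrt N\,k_{U_N}\to k_G\,,\qquad\sqrt N\,k^j_{U_N}\to k^j_G\qquad\text{in~$L^r(\mathbb P\times\rho\times\rho)$}\,. \]

Since~$q$ is continuous almost everywhere and~$k_G(x,y)$ has a density, the functions
\[ N^{3/2}q(k_{U_N})=q(\sqrt N\,k_{U_N}) \]
converge in measure to~$q(k_G)$. By Lemma~\ref{lemdens}(a) they are bounded in~$L^p$. They thus converge in~$L^{p'}$ for~$1<p'<p$. H\"older's inequality now gives, in probability,
\[ N^2\zeta_{U_N}(z_j)\to\zeta_G(z_j)\,,\qquad\big\|N^{3/2}K(U_N)P_N-K(G)\big\|_\HS\to0\,. \]
Hence~$N^3B_{N,U_N}\to B_G$ in the trace norm. In view of~\eqref{lip}, the renormalized pairs converge in probability in~$\Y$ to~$(\zeta_G,\chi(B_G))$, and the unrenormalized pairs converge to~$(0,0)$.
\end{proof}

The proof also shows that, below the threshold, the inequality~$B\leq1$ asked for in~\cite[Section~4.6]{FK} holds with probability tending to one.

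\subsection{The States at Arbitrary Coupling}
We say that the {\em gradient is bounded in probability} if
\[ \lim_{R\to\infty}\limsup_{N\to\infty}\nu_N\big(\|q(k_U)\|_1>R\big)=0\,. \]
For~$n=1$ this is always true. We call~$A\in\B$ a {\em continuity point} if~$\|q(k_A)\|_1<\infty$ and~$\|q(k_{A'})-q(k_A)\|_1\to0$ as~$A'\to A$. By Lemma~\ref{lemq}, this holds if~$\Delta(k_A)$ has no zero on~$V\times V$. For~$n=1$, it suffices that~$\lambda_1\neq\lambda_2$ almost everywhere.

\begin{Thm}\label{thmsuper}
Let~$g\geq0$ be arbitrary.
\begin{itemize}
\item[(i)] If the gradient is bounded in probability and~\eqref{R} holds, then every accumulation point of~$(\omega_N)$ is given by a density operator on~$\Fock$.
\item[(ii)] If every point of~$\M_g$ is a continuity point, then the gradient is bounded in probability, and every accumulation point has the form
\[ \int_{\M_g}\omega_{\zeta_A,\,\chi(K(A)K(A)^*)}\,d\nu(A) \]
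with a probability measure~$\nu$. If the maximizer is unique up to a phase, then the whole sequence converges.
\item[(iii)] If the gradient is bounded in probability, $\alpha=0$ and~$g>g_c$, then no accumulation point equals~$\omega_{0,0}$.
\end{itemize}
\end{Thm}
\begin{proof}
If the gradient is bounded in probability, the laws of the pairs~$(\zeta_U,\chi(B_{N,U}))$ are tight on~$\Y$. Hence every accumulation point of~$(\omega_N)$ comes from a weak limit of these laws along a subsequence.

Under~\eqref{R}, the bounds~\eqref{insbound} show that~$\|\zeta\|^2+\tr Q\leq C\|q(k_U)\|_1^2$. The left side is lower semi-continuous on~$\Y$. It is therefore almost surely finite for the limiting law, and Theorem~\ref{thmfock} gives~(i).

In case~(ii), the function~$\|q(k_A)\|_1$ is bounded on a neighborhood of the compact set~$\M_g$. By Theorem~\ref{thmZ}, the gradient is bounded in probability. Passing to a further subsequence, $\nu_N$ converges weakly on~$\B$ to a measure~$\nu$ supported on~$\M_g$. By Skorokhod's theorem, we may assume that~$U_N\to A\in\M_g$ almost surely. Then the kernels converge uniformly, and~$q(k_{U_N})\to q(k_A)$ in~$L^1$. Consequently, $\zeta_{U_N}\to\zeta_A$ pointwise, and~$K(U_N)P_N\to K(A)$ in the Hilbert-Schmidt norm. This gives the stated form. Since~$q(e^{i\varphi}k)=e^{i\varphi}q(k)$, the integrand does not depend on the phase of~$A$.

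For~(iii), note that~$|k_U-k_{P_RUP_R}|\leq\delta_R$, where~$\delta_R\to0$ independently of~$U$. Euler's relation and~\eqref{euler} give, almost surely for large~$N\geq R$,
\begin{equation}\label{gammaB}
|\gamma(U)|\leq C\delta_R\,\|q(k_U)\|_1+R\sum_{j\leq R}\la\psi^{e_j}|B_{N,U}\,\psi^{e_j}\ra_\f^{1/2}\,.
\end{equation}
Suppose that a subsequence converges to~$\omega_{0,0}$. Then~$\la\psi|\chi(B_{N,U})\psi\ra_\f\to0$ in probability for each~$\psi$. The norm~$\|B_{N,U}\|$ is bounded in probability, and on bounded intervals~$b\leq\delta+C_\delta\,\chi(b)$ for every~$\delta>0$. Hence~$\la\psi|B_{N,U}\psi\ra_\f\to0$ in probability. Letting first~$N$ and then~$R$ tend to infinity in~\eqref{gammaB}, we find that~$\gamma(U)\to0$ in probability. On~$\M_g$, however, $g\beta\gamma\geq\max(gE-I)>0$. This contradicts the concentration in Theorem~\ref{thmZ}.
\end{proof}

For~$n=1$, each~$\zeta_U(z)$ is bounded uniformly in~$U$. In this case the limiting states are also defined on~$\A$, and along the above subsequences the convergence holds on~$\A$ as well.

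\section{Outlook}\label{secoutlook}
Ideally, one would like the full sequence of states to converge, for every coupling, to a state which is independent of all choices. We proved the independence for every coupling, and the convergence for~$g<g_c$. For~$g\geq g_c$, convergence was obtained only under the conditions of Theorem~\ref{thmsuper}(ii). It remains open whether, for~$g_N=gN$, the weights of inequivalent maximizers can oscillate with~$N$. It is also open whether the gradient is always bounded in probability if~$n\geq2$. Moreover, we did not identify the fermionic limit when the projection onto the image of~$B$ is taken before~$N\to\infty$.

Finally, the localization cannot simply be dropped from the Gaussian state. By unitary invariance, $\Ex\,L(k_G(x,y))$ is a positive function of the eigenvalues of~$F(x)$ and~$y$ alone. If these eigenvalues are constant, as in a translation invariant vacuum, it does not decay with the separation of~$x$ and~$y$. Then both terms of the surface layer integral diverge in expectation as~$V$ exhausts Minkowski space. Removing the localization would thus require a further renormalization.

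\begin{thebibliography}{99}
\bibitem{Bhatia} R.~Bhatia, \emph{Matrix Analysis}, Springer, 1997.
\bibitem{BR} O.~Bratteli and D.W.~Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics~2}, second ed., Springer, 1997.
\bibitem{DFKR} C.~Dappiaggi, F.~Finster, N.~Kamran and M.~Reintjes, \emph{Holographic mixing and Fock space dynamics of causal fermion systems}, arXiv:2410.18045; \emph{The Fock space dynamics of causal fermion systems: Non-abelian gauge fields}, arXiv:2607.08488.
\bibitem{DZ} A.~Dembo and O.~Zeitouni, \emph{Large Deviations Techniques and Applications}, second ed., Springer, 1998.
\bibitem{cfs} F.~Finster, \emph{The Continuum Limit of Causal Fermion Systems}, arXiv:1605.04742, Springer, 2016.
\bibitem{entropy} F.~Finster, \emph{A notion of entropy for causal fermion systems}, arXiv:2103.14980.
\bibitem{FKb} F.~Finster and N.~Kamran, \emph{Complex structures on jet spaces and bosonic Fock space dynamics for causal variational principles}, Pure Appl. Math. Q. \textbf{17} (2021), 55--140.
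\bibitem{FK} F.~Finster and N.~Kamran, \emph{Fermionic Fock spaces and quantum states for causal fermion systems}, arXiv:2101.10793, Ann. Henri Poincar\'e \textbf{23} (2022), 1359--1398.
\bibitem{FKR} F.~Finster, N.~Kamran and M.~Reintjes, \emph{Entangled quantum states of causal fermion systems and unitary group integrals}, arXiv:2207.13157.
\bibitem{FL} F.~Finster and M.~Lottner, \emph{Banach manifold structure and infinite-dimensional analysis for causal fermion systems}, arXiv:2101.11908.
\bibitem{HR} R.~Honegger and A.~Rieckers, \emph{The general form of non-Fock coherent boson states}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 397--417.
\bibitem{KP} Z.~Kabluchko and J.~Prochno, \emph{Large deviations for random matrices in the orthogonal group and Stiefel manifold with applications to random projections of product distributions}, arXiv:2110.12977, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{60} (2024), 990--1024.
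\bibitem{Neretin} Yu.A.~Neretin, \emph{Hua-type integrals over unitary groups and over projective limits of unitary groups}, Duke Math. J. \textbf{114} (2002), 239--266.
\bibitem{PR} A.~Parusi\'nski and A.~Rainer, \emph{Optimal Sobolev regularity of roots of polynomials}, arXiv:1506.01512, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{51} (2018), 1343--1387.
\bibitem{PS} R.T.~Powers and E.~St{\o}rmer, \emph{Free states of the canonical anticommutation relations}, Comm. Math. Phys. \textbf{16} (1970), 1--33.
\end{thebibliography}

\end{document}
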